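\documentclass[reqno,oneside,12pt]{amsart}
\usepackage{geometry,amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\PMod}{\mathsf{PMod}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\HC}{\mathsf{HC}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tr}{\triangleright}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{construction}[proposition]{Construction}
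\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Partial comodules of algebraic supergroups and Harish-Chandra bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\bf 2020 Mathematics Subject Classification}: 16T05, 16T15, 17B10, 17B35.\\ {\bf Key words and phrases:} partial comodule, regular Hopf algebra, algebraic supergroup, Harish-Chandra bimodule.}

\begin{abstract}
We determine the category of partial comodules over the Hopf algebra of an arbitrary affine algebraic supergroup in characteristic zero. It is a finite product of representation categories of subgroups of finite index and of categories of Harish-Chandra bimodules. The orthosymplectic supergroups yield cosemisimple Hopf algebras over which the fundamental theorem of comodules fails for partial comodules: the Weyl algebra is a simple partial comodule. Over \(\C\), we classify all simple partial comodules of these Hopf algebras in terms of Weyl group orbits of pairs of weights. We also show that the validity of the fundamental theorem is not preserved by cocycle deformation.
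\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The partial representations of a finite group are well understood. By \cite{DEP,DZ}, they decompose according to the orbits of the non-empty subsets of the group, and each orbit contributes the ordinary representations of a stabilizer. Partial modules and partial comodules of Hopf algebras were introduced in \cite{ABV1} and \cite{ABCQV}, and one would like to describe them just as completely. Descriptions are available for Sweedler's Hopf algebra \cite{ABV1,ABV2}, for connected algebraic groups and some disconnected ones \cite{BHV}, for connected Hopf algebras and certain smash products \cite{FHN}, and for several semisimple Hopf algebras of small dimension \cite{BHSV}.

Two expectations have guided the general theory. The first concerns finiteness. A Hopf algebra is \emph{regular} if each of its partial comodules is a sum of finite-dimensional ones. Sweedler's Hopf algebra is not regular \cite{ABCQV}, and cosemisimplicity is proposed in \cite[Conjecture 1.21]{BHV} as a condition that restores regularity; the discussion there links this, for finite-dimensional Hopf algebras, to \cite[Conjecture 2.8]{ABV2}. The second concerns classification. Batista, Hautekiet, Saracco and Vercruysse \cite{BHSV} build partial comodules from idempotents that are central in a coideal subalgebra, and conjecture that this produces every finite-dimensional simple partial comodule.

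In this article we solve the classification problem at the level of categories for all affine algebraic supergroups. The answer involves a kind of object that is absent for groups, and it shows that neither expectation holds for cosemisimple Hopf algebras in general.

We work over an algebraically closed field \(k\) of characteristic zero. A supergroup is given by a linear algebraic group \(G\) and a Lie superalgebra \(\g=\g_0\oplus\g_1\) with \(\g_0=\operatorname{Lie}G\). Together with a central element \(u\in G\) that implements the parity, it defines an ordinary Hopf algebra \(H(G,\g,u)\), whose comodules form the category \(\Rep(G,\g)\) of its representations. Let \(\Gamma=G/G^\circ\) be the group of components, and let \(G_X\) be the stabilizer in \(G\) of a subset \(X\subseteq\Gamma\) under left translation.

\begin{alphthm}\label{th:A}
For \(H=H(G,\g,u)\) there is an equivalence of categories
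\[
\PMod^H\simeq\prod_X\mathcal C_X,\qquad
\mathcal C_X=\begin{cases}\Rep(G_X,\g)&\text{if }uX=X,\\ \HC(\widehat U,G_X)&\text{if }uX\neq X,\end{cases}
\]
where \(X\) runs through representatives of the \(\Gamma\)-orbits of non-empty subsets of \(\Gamma\).
\end{alphthm}

Here \(\HC(\widehat U,G_X)\) is the category of Harish-Chandra bimodules over an enveloping algebra \(\widehat U\) generated by \(\g_1\) (Definition \ref{def:HC}). For \(\g=\osp(1|2n)\) this algebra is \(U(\g)\). We write \(H_n\) for the Hopf algebra of \(\osp(1|2n)\) with \(G=\Sp_{2n}\times\{1,u\}\).

\begin{alphthm}\label{th:B}
\begin{enumerate}[(i),leftmargin=0.9cm]
\item \(H(G,\g,u)\) is regular if and only if \(\g_1=0\) or \(u\in G^\circ\).
\item The Hopf algebra \(H_n\) is cosemisimple but not regular. The \(n\)-th Weyl algebra is a simple partial \(H_n\)-comodule, and \(\PMod^{H_n}\) is not equivalent to the category of comodules over any coalgebra.
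\item Some Hopf \(2\)-cocycle deformation of \(H_n\) is regular and has a semisimple category of partial comodules.
\end{enumerate}
\end{alphthm}

By (iii), regularity cannot be read off from the coalgebra, nor from the monoidal category of global comodules. The Hopf algebras \(H_n\) are infinite-dimensional, so Theorem \ref{th:B} leaves the finite-dimensional case of the conjectures in \cite{BHV,ABV2} untouched.

For \(H_n\) we go on to list the simple objects. Let the group \(W\) of signed permutations act diagonally on
\[
\Omega=\{(\lambda,\mu)\in\C^n\times\C^n\mid\lambda-\mu\in\Z^n\}.
\]

\begin{alphthm}\label{th:C}
Let \(k=\C\). There is an explicit surjection from the set of isomorphism classes of simple non-global partial \(H_n\)-comodules onto \(\Omega/W\). The fibre over the orbit of \((\lambda,\mu)\) has two elements if \(\lambda_i=\mu_i=0\) for some \(i\), and one element otherwise.
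\end{alphthm}

Only countably many of these partial comodules are finite-dimensional, and infinitely many of those are missed by the construction of \cite{BHSV} (Proposition \ref{pr:subcentral}).

Our proof of Theorem \ref{th:A} uses the dilations of \cite{ABV2} and the grading by subsets from \cite{DEP}. The new step is to split the action of \(\g_1\) into two commuting actions. Theorem \ref{th:C} is an analogue of Zhelobenko's classification of the irreducible representations of a complex semisimple group. Its proof follows the method of Bernstein and Gelfand \cite{BG} and relies on theorems of Musson and of Gorelik and Lanzmann. Versions of that method for Lie superalgebras appear in \cite{G,MM,CC}. Most of our work goes into the central characters that are not strongly typical, which account for the fibres with two elements.

Section \ref{se:prelim} collects the definitions and the dilation lemma. Theorem \ref{th:A} is proved in Section \ref{se:dec}, Theorem \ref{th:B} in Section \ref{se:reg}, and Theorem \ref{th:C} in Section \ref{se:simple}.

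\section{Preliminaries}\label{se:prelim}

We use Sweedler's notation, and write \(\{a,b\}=ab+ba\) in an associative algebra.

\subsection{Partial modules and partial comodules}

A \emph{partial module} \cite{ABV1} over a Hopf algebra \(\F\) is a vector space \(M\) with a bilinear map \((h,m)\mapsto h\bullet m\) such that, for \(h,l\in\F\),
\begin{enumerate}[(PR1),leftmargin=1.6cm]
\item \(1\bullet m=m\);
\item \(h\bullet(l_{(1)}\bullet(S(l_{(2)})\bullet m))=hl_{(1)}\bullet(S(l_{(2)})\bullet m)\);
\item \(h_{(1)}\bullet(S(h_{(2)})\bullet(l\bullet m))=h_{(1)}\bullet(S(h_{(2)})l\bullet m)\).
\end{enumerate}
A \emph{partial comodule} \cite{ABCQV} over a Hopf algebra \(H\) is a vector space \(M\) with a linear map \(\rho:M\to M\otimes H\), \(m\mapsto m^{(0)}\otimes m^{(1)}\), satisfying the dual axioms. These are \(m^{(0)}\epsilon(m^{(1)})=m\) and
\begin{align*}
m^{(0)(0)}\otimes{m^{(0)(1)}}_{(1)}\otimes{m^{(0)(1)}}_{(2)}S(m^{(1)})&=m^{(0)(0)(0)}\otimes m^{(0)(0)(1)}\otimes m^{(0)(1)}S(m^{(1)}),\\
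m^{(0)(0)}\otimes m^{(0)(1)}S({m^{(1)}}_{(1)})\otimes{m^{(1)}}_{(2)}&=m^{(0)(0)(0)}\otimes m^{(0)(0)(1)}S(m^{(0)(1)})\otimes m^{(1)}.
\end{align*}
The category of partial comodules is denoted by \(\PMod^H\).

Suppose that \(H\) is a Hopf subalgebra of the finite dual \(\F^\circ\), and put \(h\bullet m=m^{(0)}\,m^{(1)}(h)\). Evaluating the above identities on \(h\otimes l\) gives (PR2) and (PR3). Since \(\F\otimes\F\) separates the elements of \(H\otimes H\), the map \(\rho\) is a partial coaction if and only if \(\bullet\) is a partial action. The two notions of morphism agree as well.

\subsection{The Hopf algebra of a supergroup}

Throughout, \((G,\g,u)\) consists of the following data.
\begin{itemize}[leftmargin=0.8cm]
\item A linear algebraic group \(G\) and a finite-dimensional Lie superalgebra \(\g\) with \(\g_0=\operatorname{Lie}G\).
\item A rational action of \(G\) on \(\g\) by even automorphisms, which extends the adjoint action on \(\g_0\) and differentiates to the bracket.
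\item A central element \(u\in G\) with \(u^2=1\) that acts as \(-1\) on \(\g_1\).
\end{itemize}
The pairs \((G,\g)\) are the Harish-Chandra pairs, and they are equivalent to affine algebraic supergroups \cite{Mas}. An element \(u\) can always be adjoined, by replacing \(G\) with \(G\times\Z/2\Z\). The letters \(\xi,\eta,\theta\) denote elements of \(\g_1\).

Let \(K\subseteq G\) be a closed subgroup of finite index. We denote by \(\Rep(K,\g)\) the category of rational \(K\)-modules on which \(\g_1\) acts by operators, depending linearly on \(\xi\), such that
\[
g\circ\xi\circ g^{-1}=g\xi\quad(g\in K),\qquad\{\xi,\eta\}=[\xi,\eta].
\]
Here \(g\xi\in\g_1\) is the translate of \(\xi\), and \([\xi,\eta]\in\g_0\) acts through the differential of the \(K\)-action. Such a module is locally finite. Indeed, applying the ordered square-free monomials in a basis of \(\g_1\) to a finite-dimensional \(K\)-submodule produces a spanning set of a subobject.

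Let \(\F=k\langle\g_1\rangle\rtimes kG\) be the smash product of the tensor algebra of \(\g_1\) with the group algebra. It is a Hopf algebra in which the elements of \(G\) are grouplike and
\[
\Delta(\xi)=\xi\otimes1+u\otimes\xi,\qquad S(\xi)=-u\xi.
\]
The finite-dimensional objects of \(\Rep(G,\g)\) form a class of \(\F\)-modules that is closed under subquotients, sums, tensor products and duals.

\begin{definition}
We let \(H=H(G,\g,u)\subseteq\F^\circ\) be the Hopf algebra spanned by the matrix coefficients of the finite-dimensional objects of \(\Rep(G,\g)\).
\end{definition}

Thus the category of right \(H\)-comodules is \(\Rep(G,\g)\). If \(\g_1=0\), then \(H=\mathcal O(G)\). If \(G\) is finite, then \(H^*\) is one of the modified supergroup algebras of \cite{AEG}. If \(G=K\times\{1,u\}\), then \(H\) is the bosonization of the coordinate superalgebra of \((K,\g)\).

\subsection{Dilations}

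For an \(H\)-comodule \(N\), the algebra \(\End_k(N)\) is an \(\F\)-module algebra under \(h\tr c=h_{(1)}\,c\,S(h_{(2)})\). Explicitly,
\begin{equation}\label{eq:adj}
g\tr c=gcg^{-1},\qquad\xi\tr c=\xi c-(ucu)\xi.
\end{equation}

\begin{definition}
An \emph{admissible pair} \((N,T)\) consists of an \(H\)-comodule \(N\) and an idempotent \(T\in\End_k(N)\) that commutes with \(h\tr T\) for all \(h\in\F\). It is \emph{reduced} if \(TN\) generates \(N\) and \(\ker T\) contains no non-zero subcomodule. A morphism of pairs is a comodule map that commutes with the idempotents.
\end{definition}

The next lemma is the dilation theorem of \cite{ABV2}, adapted to comodules.

\begin{lemma}\label{le:dilation}
Sending \((N,T)\) to \(TN\), with \(h\bullet m=Thm\), is an equivalence from the category of reduced admissible pairs to \(\PMod^H\).
\end{lemma}

\begin{proof}
Write \(T_h=h\tr T\). On \(TN\), axioms (PR2) and (PR3) read \(ThTT_lT=ThT_lT\) and \(TT_hTlT=TT_hlT\), and both follow from admissibility. The action comes from the map \(m\mapsto Tm_{(0)}\otimes m_{(1)}\), so \(TN\) is a partial comodule.

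Conversely, let \((M,\rho)\) be a partial comodule. View \(M\otimes H\) as a space of maps \(f:\F\to M\). It is a comodule, with \((lf)(h)=f(hl)\). Let \(N\) be the subcomodule generated by \(\rho(M)\) and put \(Tf=\rho(f(1))\). Then \(T^2=T\) and \(T(l\rho(m))=\rho(l\bullet m)\). Let \(m'=h_{(1)}\bullet(S(h_{(2)})\bullet(l\bullet m))\). Axiom (PR3) gives \(TT_h\,l\rho(m)=\rho(m')\), and (PR2) gives \(T_hT\,l\rho(m)=\rho(m')\). So \((N,T)\) is admissible. It is reduced because \(f(h)=(hf)(1)\). This construction is functorial, and \(TN\cong M\).

Finally, let \((N,T)\) be any reduced admissible pair and \(M=TN\). The map \(N\to M\otimes H\), \(v\mapsto(h\mapsto Thv)\), is a comodule map that commutes with the idempotents. By reducedness it is injective, with image the subcomodule generated by \(\rho(M)\). Hence the two functors are quasi-inverse.
\end{proof}

\section{Decomposition of partial comodules}\label{se:dec}

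\subsection{Harish-Chandra bimodules}

Let \(\widehat U\) be the quotient of \(k\langle\g_1\rangle\) by the relations
\begin{equation}\label{eq:triple}
\{\xi,\eta\}\,\theta-\theta\,\{\xi,\eta\}=[[\xi,\eta],\theta].
\end{equation}
There is an obvious algebra map \(\widehat U\to U(\g)\). It is an isomorphism whenever the bracket \(S^2\g_1\to\g_0\) is bijective: by \eqref{eq:triple} and the Leibniz rule, the assignment \([\xi,\eta]\mapsto\{\xi,\eta\}\) then defines an inverse.

\begin{definition}\label{def:HC}
Let \(K\subseteq G\) be a closed subgroup of finite index. A \emph{Harish-Chandra bimodule} is a \(\widehat U\)-bimodule \(M\) with a rational \(K\)-action such that both multiplications are \(K\)-equivariant and \([\xi,\eta]\in\g_0\) acts by \(m\mapsto\{\xi,\eta\}m-m\{\xi,\eta\}\). These form the category \(\HC(\widehat U,K)\).
\end{definition}

\begin{lemma}\label{le:LR}
Giving an object of \(\HC(\widehat U,K)\) is the same as giving a rational \(K\)-module with operators \(L_\xi,R_\xi\), linear in \(\xi\), such that
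\begin{equation}\label{eq:LR}
\begin{gathered}
gL_\xi g^{-1}=L_{g\xi},\qquad gR_\xi g^{-1}=R_{g\xi},\qquad L_\xi R_\eta=R_\eta L_\xi,\\
\{L_\xi,L_\eta\}-\{R_\xi,R_\eta\}=[\xi,\eta].
\end{gathered}
\end{equation}
The objects with all \(R_\xi=0\) form the category \(\Rep(K,\g)\).
\end{lemma}

\begin{proof}
Left and right multiplication on a Harish-Chandra bimodule satisfy \eqref{eq:LR}. Conversely, differentiating the equivariance gives \([z,L_\theta]=L_{[z,\theta]}\) and \([z,R_\theta]=R_{[z,\theta]}\) for \(z\in\g_0\). Taking \(z=[\xi,\eta]\), we find
\[
[\{L_\xi,L_\eta\},L_\theta]=L_{[[\xi,\eta],\theta]},\qquad[R_\theta,\{R_\xi,R_\eta\}]=R_{[[\xi,\eta],\theta]}.
\]
So \(L\) is a left action and \(R\) is a right action of \(\widehat U\). The last claim is clear.
\end{proof}

\subsection{The construction}

We begin with two identities. Suppose that \(\xi\) acts on a \(G\)-module as \(L_\xi+uR_\xi\), where \(L_\xi\) and \(R_\xi\) anticommute with \(u\). By direct multiplication and \eqref{eq:adj}, for any operator \(c\) we have
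\begin{align}
\{\xi,\eta\}&=\{L_\xi,L_\eta\}-\{R_\xi,R_\eta\}+u\big([R_\xi,L_\eta]+[R_\eta,L_\xi]\big),\label{eq:anti}\\
\xi\tr c&=L_\xi c-(ucu)L_\xi+u[R_\xi,c].\label{eq:der}
\end{align}

\begin{construction}\label{con}
Let \(X\subseteq\Gamma\) be non-empty and let \(M\in\mathcal C_X\), with operators as in Lemma \ref{le:LR}.
\begin{itemize}[leftmargin=0.8cm]
\item Form the rational \(G\)-module \(N=kG\otimes_{kG_X}M\). It is graded by the orbit of \(X\), with \(N_{gX}=g\otimes M\). Let \(p_Y\) be the projection onto \(N_Y\).
\item Put \(L_\xi(g\otimes m)=g\otimes L_{g^{-1}\xi}m\), and likewise for \(R_\xi\). These operators preserve the grading and satisfy \eqref{eq:LR} for all \(g\in G\). In particular they anticommute with \(u\).
\item Let \(\xi\) act on \(N\) as \(L_\xi+uR_\xi\), and put \(T=\sum_{Y\ni1}p_Y\).
\end{itemize}
\end{construction}

\begin{proposition}\label{pr:con}
The pair \((N,T)\) is admissible and reduced. The partial comodule \(TN\) is, as a vector space, a direct sum of \(|X|/[G_X:G^\circ]\) copies of \(M\).
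\end{proposition}

\begin{proof}
By \eqref{eq:anti}, \(N\) is an object of \(\Rep(G,\g)\). Consider the algebra generated by the \(p_Y\) and the \(L_\xi\). It is stable under conjugation by \(G\). It commutes with every \(R_\eta\), so by \eqref{eq:der} it is also stable under \(\g_1\). As \(T\) lies in its centre, the pair is admissible.

We have \(gTg^{-1}=\sum_{Y\ni gG^\circ}p_Y\), and each \(Y\) in the orbit of \(X\) is non-empty. Hence the translates of \(TN\) span \(N\), and the translates of \(\ker T\) intersect in \(0\). So the pair is reduced. Finally, \(1\in\gamma X\) means \(\gamma\in X^{-1}\), which gives the number of summands.
\end{proof}

\subsection{Completeness of the construction}

Fix an admissible pair \((N,T)\), and let \(B\subseteq\End_k(N)\) be the subalgebra generated by \(\F\tr T\). It is stable under \(\F\), and \(T\) is central in it. Consequently all \(T_g=gTg^{-1}\) are central idempotents of \(B\).

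\begin{lemma}\label{le:components}
The idempotent \(T_g\) depends only on the class of \(g\) in \(\Gamma\).
\end{lemma}

\begin{proof}
Fix \(v\in N\). As \(N\) is rational, \(g\mapsto T_gv\) is a regular map from \(G\) to a finite-dimensional space. Choose \(g_1,\dots,g_r\) such that the \(T_{g_i}v\) span its image, and let \(Z\) be the finite-dimensional algebra generated by the \(T_{g_i}\). Since \(T_gzv=zT_gv\) for \(z\in Z\), the space \(Zv\) is stable under every \(T_g\). Commuting idempotents on a finite-dimensional space are simultaneously diagonalizable, so the \(T_g\) induce only finitely many operators on \(Zv\). Thus \(g\mapsto T_gv\) has finite image, and is therefore constant on each component of \(G\).
\end{proof}

For \(Y\subseteq\Gamma\) put
\[
p_Y=\prod_{\gamma\in Y}T_\gamma\prod_{\gamma\notin Y}(1-T_\gamma),\qquad N_Y=p_YN.
\]
The \(p_Y\) are orthogonal central idempotents of \(B\) with sum \(1\). So \(N=\bigoplus_YN_Y\), and \(B\) preserves this grading. Moreover \(gp_Yg^{-1}=p_{gY}\) and \(T=\sum_{Y\ni1}p_Y\).

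\begin{lemma}\label{le:split}
There are operators \(L_\xi,R_\xi\) on \(N\) that preserve the grading, satisfy \eqref{eq:LR} for all \(g\in G\), and are such that \(\xi\) acts as \(L_\xi+uR_\xi\). If \(uY=Y\), then \(R_\xi p_Y=0\). If \(uY\ne Y\), then \(L_\xi p_Y\in B\).
\end{lemma}

\begin{proof}
The operator \(\xi\tr p_Y=\xi p_Y-p_{uY}\xi\) lies in \(B\), so it preserves the grading. For \(Y'\notin\{Y,uY\}\) we get
\[
0=p_{Y'}(\xi\tr p_Y)p_Y=p_{Y'}\,\xi\,p_Y.
\]
Hence \(\xi N_Y\subseteq N_Y+N_{uY}\). On \(N_Y\), define
\[
(L_\xi,R_\xi)=\begin{cases}(\xi,\,0)&\text{if }uY=Y,\\ (p_Y\xi,\ up_{uY}\xi)&\text{if }uY\neq Y.\end{cases}
\]
These operators preserve the grading, and \(\xi=L_\xi+uR_\xi\). They are \(G\)-equivariant because \(u\) is central in \(G\). In particular they anticommute with \(u\), so \eqref{eq:anti} and \eqref{eq:der} apply.

Let \(uY\ne Y\). By \eqref{eq:der},
\begin{equation}\label{eq:dp}
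\xi\tr p_Y=L_\xi(p_Y-p_{uY}),
\end{equation}
and multiplying by \(p_Y\) shows that \(c=L_\xi p_Y\in B\). Therefore
\[
\eta\tr c=L_\eta c-(ucu)L_\eta+u[R_\eta,L_\xi]p_Y
\]
also lies in \(B\) and preserves the grading. The first two terms on the right preserve the grading, whereas the last maps \(N_Y\) to \(N_{uY}\). So \([R_\eta,L_\xi]p_Y=0\). This is trivially true for \(uY=Y\) as well. Thus \(L_\xi\) and \(R_\eta\) commute, and \eqref{eq:anti} gives the remaining relation in \eqref{eq:LR}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:A}]
Let \((N,T)\) be a reduced admissible pair. By Lemma \ref{le:split}, the sum of the \(N_Y\) over any \(\Gamma\)-orbit is a \(T\)-stable subcomodule. In particular \(N_\varnothing\) is a subcomodule of \(\ker T\), so it is zero.

For non-empty \(X\), Lemmas \ref{le:LR} and \ref{le:split} make \(N_X\) an object of \(\mathcal C_X\). The map \(g\otimes m\mapsto gm\) identifies the result of Construction \ref{con} on \(N_X\) with the summand of \((N,T)\) belonging to the orbit of \(X\). A morphism of pairs commutes with all \(p_Y\), \(L_\xi\) and \(R_\xi\), so \((N,T)\mapsto(N_X)_X\) is a functor to \(\prod_X\mathcal C_X\).

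Conversely, in a pair produced by Construction \ref{con}, the definitions of this subsection return the original \(p_Y\), \(L_\xi\) and \(R_\xi\). So the two functors are quasi-inverse, and Lemma \ref{le:dilation} completes the proof.
\end{proof}

\subsection{Examples}

\begin{example}
The factor with \(X=\Gamma\) consists of the global comodules. If \(\g_1=0\), then \(\PMod^{\mathcal O(G)}\simeq\prod_X\Rep(G_X)\) for every linear algebraic group \(G\). For finite \(G\) this is the description in \cite{DEP,DZ}. For connected \(G\) it is the theorem of \cite{BHV} that all partial comodules are global.
\end{example}

\begin{example}\label{ex:boson}
Let \(G=K\times\{1,u\}\) with \(K\) connected. There are two orbits, represented by \(\Gamma\) and \(\{1\}\), so
\[
\PMod^H\simeq\Rep(G,\g)\times\HC(\widehat U,K).
\]
This equivalence preserves the underlying vector spaces. On a Harish-Chandra bimodule, Construction \ref{con} gives
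\begin{equation}\label{eq:explicit}
g\bullet m=gm\quad(g\in K),\qquad u\bullet m=0,\qquad\xi\bullet m=\xi m,\qquad u\xi\bullet m=m\xi.
\end{equation}
\end{example}

\begin{example}
In Example \ref{ex:boson} take \(K\) trivial and \(\g=\g_1=k^r\). Then \(H^*\) is the Nichols Hopf algebra \(E(r)\) of dimension \(2^{r+1}\). The algebra \(\widehat U\) is the generic Clifford algebra \(\mathrm{Cl}\), over the polynomial ring \(P\) generated by the central elements \(\{\xi,\eta\}\). Hence the algebra of \cite{ABV1} whose modules are the partial \(E(r)\)-modules is
\[
E(r)_{par}\cong E(r)\times(\mathrm{Cl}\otimes_P\mathrm{Cl}^{op}).
\]
For Sweedler's Hopf algebra \(E(1)\), the second factor is \(k[x,y]/(x^2-y^2)\); compare \cite{ABV1,ABV2}.
\end{example}

\section{Regularity}\label{se:reg}

\subsection{The criterion}

\begin{proof}[Proof of Theorem \ref{th:B}(i)]
By Proposition \ref{pr:con}, the equivalence of Theorem \ref{th:A} preserves and reflects finite-dimensionality. So \(H\) is regular if and only if all objects of all \(\mathcal C_X\) are locally finite. If \(u\in G^\circ\), then \(uX=X\) for all \(X\). If \(\g_1=0\), then \(\HC(\widehat U,G_X)=\Rep(G_X)\). In both cases \(H\) is regular.

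Suppose now that \(u\notin G^\circ\) and \(\g_1\neq0\), and take \(X=\{1\}\). The group \(G^\circ\) acts rationally on \(\widehat U\) by automorphisms. By \eqref{eq:triple}, the derivation given by \([\xi,\eta]\) is the commutator with \(\{\xi,\eta\}\). Hence \(\widehat U\) is an object of \(\mathcal C_X\), generated by \(1\). It remains to see that it is infinite-dimensional. If \([\g_1,\g_1]=0\), it maps onto the symmetric algebra of \(\g_1\). Otherwise, its image in \(U(\g)\) contains the polynomial ring on a non-zero element of \([\g_1,\g_1]\).
\end{proof}

\subsection{The orthosymplectic Hopf algebras}

From now on \(\g=\osp(1|2n)\) with \(n\geq1\), and \(U=U(\g)\). Thus \(\g_0=\mathfrak{sp}_{2n}\), \(\g_1=k^{2n}\), and the bracket \(S^2\g_1\to\g_0\) is bijective, so that \(\widehat U=U\). We put
\[
G=\Sp_{2n}\times\{1,u\},\qquad H_n=H(G,\g,u),\qquad\zeta=-1\in\Sp_{2n}.
\]
Modules over \(U\) are not assumed to be graded. Since \(\Sp_{2n}\) is simply connected, \(\Rep(\Sp_{2n},\g)\) is the category of locally finite \(U\)-modules. These are graded by \(\zeta\), and they are semisimple by the theorem of Djokovi\'c and Hochschild \cite{DH}. Likewise, \(\HC:=\HC(U,\Sp_{2n})\) is the category of \(U\)-bimodules on which \(\ad\g_0\) is locally finite.

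\begin{proof}[Proof of Theorem \ref{th:B}(ii) and (iii)]
The element \(c=u\zeta\) is a central involution of \(\F\). Its eigenspaces split \(\Rep(G,\g)\) into two copies of \(\Rep(\Sp_{2n},\g)\). So \(H_n\) is cosemisimple, and by (i) it is not regular.

Identify \(\g_1\) with the span of the generators of the Weyl algebra \(\mathbb A_n\). The anticommutators of these generators span \(\mathfrak{sp}_{2n}\), and we obtain the familiar surjection \(U\to\mathbb A_n\). Hence \(\mathbb A_n\in\HC\). It is a simple bimodule because \(\mathbb A_n\) is a simple ring, so by Example \ref{ex:boson} it is a simple partial comodule.

The object \(U\in\HC\) is finitely generated. It has infinite length, since it has the quotients \(\End_k(E)\) for infinitely many simple finite-dimensional modules \(E\). In a category of comodules, every finitely generated object has finite length. This proves (ii).

For (iii), let \(H_n'=H(G,\g,\zeta)\). The algebra \(\F\) and the category \(\Rep(G,\g)\) do not depend on the choice of parity element, so \(H_n'=H_n\) as coalgebras. The element
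\[
J=\tfrac12(1\otimes1+c\otimes1+1\otimes u-c\otimes u)
\]
is a bicharacter twist of \(\F\), and so defines a Hopf \(2\)-cocycle on \(H_n\). It satisfies \(J^2=1\), it commutes with all \(g\otimes g\), and
\[
J(\xi\otimes1+u\otimes\xi)J=\xi\otimes1+\zeta\otimes\xi.
\]
Hence \(H_n'\) is the corresponding deformation of \(H_n\). Because \(\zeta\in G^\circ\), it is regular, and Theorem \ref{th:A} identifies \(\PMod^{H_n'}\) with the semisimple category \(\Rep(G,\g)\times\Rep(\Sp_{2n},\g)\).
\end{proof}

\begin{remark}
The Weyl algebra example can also be seen directly. The orthosymplectic supergroup acts on the Weyl--Clifford superalgebra \(\mathbb A_n\otimes k[s]/(s^2-1)\), in which \(\mathbb A_n\) is even and \(s\) is odd. This makes it an \(H_n\)-comodule algebra. Once the grading is forgotten, \((1+s)/2\) is a central idempotent. The ideal it generates is a copy of \(\mathbb A_n\), and it is a partial comodule algebra by \cite[Proposition 2.1]{BHSV}. The resulting partial action is \eqref{eq:explicit}.
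\end{remark}

\subsection{Subcentral idempotents}

A non-zero idempotent \(e\in H\) is \emph{subcentral} if it is central in the right coideal subalgebra \(A\) that it generates. Then \(He\) is a partial comodule with \(h\bullet x=(h\cdot x)e\), where \(h\cdot x=x_{(1)}\,x_{(2)}(h)\). The partial comodules of \cite[Construction 2.6]{BHSV} are certain subobjects \(Q\mathbin{\square}He\) of direct sums of copies of \(He\).

\begin{proposition}\label{pr:subcentral}
The finite-dimensional simple non-global partial \(H_n\)-comodules are the bimodules \(\Hom_k(E,E')\), where \(E\) and \(E'\) are simple finite-dimensional \(U\)-modules. If \(E\) is non-trivial, then \(\Hom_k(E,E')\) is not of the form \(Q\mathbin{\square}He\). In particular \cite[Conjecture B]{BHSV} fails for \(H_n\).
\end{proposition}

\begin{proof}
Every finite-dimensional \(U\)-bimodule lies in \(\HC\), which gives the first claim.

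Let \(e\) be subcentral, and write \(\ell(a)\) for left multiplication by \(a\) on \(A\). Since \(h\tr\ell(a)=\ell(h\cdot a)\), the pair \((A,\ell(e))\) is admissible, and its algebra \(B\) is contained in \(\ell(A)\). Note that a subcomodule of \(H_n\) contained in \(\ker\epsilon\) is zero, because \(x(h)=\epsilon(h\cdot x)\). Now \(A\) is the direct sum of the ideals \(A_\varnothing\), \(A_\Gamma\) and \(A_{\{1\}}\oplus A_{\{u\}}\). They are subcomodules, and \(\epsilon\) vanishes on two of them, so \(A\) equals the third. The case \(A=A_\varnothing\) means \(e=0\), which is excluded. The case \(A=A_\Gamma\) means \(e=1\), which produces only global comodules.

In the remaining case \(u\cdot e=1-e\). By Lemma \ref{le:split} we have \(L_\xi=\ell(a_\xi)\) with \(a_\xi\in A\), and \(\xi\mapsto a_\xi\) extends to an algebra map \(U\to A\). The only character of \(U\) is the trivial one, so \(\epsilon(a_\xi)=0\). Moreover \(g\cdot a_\xi=a_{g\xi}\), and \(\eta\cdot a_\xi=\{a_\eta,a_\xi\}\) by \eqref{eq:der}. The ideal of \(A\) generated by the \(a_\xi\) is therefore a subcomodule of \(\ker\epsilon\), and it is zero.

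By \eqref{eq:dp}, it follows that \(\xi\cdot e=0\). Hence \(\xi\cdot H_ne\subseteq H_ne\), while \(u\cdot H_ne=H_n(1-e)\). So \(u\xi\) acts by zero on the partial comodule \(H_ne\), and on every \(Q\mathbin{\square}H_ne\). By \eqref{eq:explicit}, it does not act by zero on \(\Hom_k(E,E')\) for all \(\xi\) unless \(E\) is trivial.
\end{proof}

\section{The simple partial comodules of \texorpdfstring{\(H_n\)}{Hn}}\label{se:simple}

In this section \(k=\C\). By Example \ref{ex:boson}, Theorem \ref{th:C} amounts to a classification of the simple objects of \(\HC\).

\subsection{Highest weight modules}

We identify \(\mathfrak h^*\) with \(\C^n\), with orthonormal basis \(\delta_1,\dots,\delta_n\) for the bilinear form. The positive roots are \(\delta_i\pm\delta_j\) \((i<j)\), \(2\delta_i\), and the odd roots \(\delta_i\). The Weyl group is \(W\). Let \(V(\mu)\) be the Verma module of highest weight \(\mu-(n-\frac12,\dots,\frac32,\frac12)\), and let \(L(\mu)\) be its simple quotient. They belong to the category \(\mathcal O\), whose objects have finite length.

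We write \(s_\alpha\mu\prec\mu\) if either \(\alpha=\delta_i\pm\delta_j\) with \(i<j\) and \((\mu,\alpha)\in\Z_{>0}\), or \(\alpha=\delta_i\) and \(\mu_i\in\frac12+\Z_{\geq0}\). In both cases \(s_\alpha\mu\in\mu+\Z^n\). We will use the following known results.

\begin{enumerate}[(F1),leftmargin=1.3cm]
\item For \(\nu\in\Z^n\) there is a simple finite-dimensional module \(E(\nu)\) in which the weights in \(W\nu\) have multiplicity one and all other weights are strictly shorter. It depends only on \(W\nu\) \cite{Mu3}.
\item The centre \(Z\) of \(U\) acts on \(V(\mu)\) by a character \(\chi_\mu\), and \(\mu\mapsto\chi_\mu\) identifies \(\C^n/W\) with the set of characters of \(Z\). There is an element \(t\in U\) that commutes with \(\g_0\), anticommutes with \(\g_1\), and satisfies \(t^2\in Z\) and \(\chi_\mu(t^2)=\prod_i\mu_i^2\) \cite{Mu1,GL2}.
\item If \(\nu\prec\mu\), then \(V(\nu)\) embeds in \(V(\mu)\). Apart from a single copy of \(L(\mu)\), all composition factors of \(V(\mu)\) are of the form \(L(\nu)\) with \(\nu\prec\cdots\prec\mu\). See \cite{Mu2} and \cite[Chapters 9 and 10]{Mu3}.
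\item Under the adjoint action, \(U/U\ker\chi_\mu\) contains each simple finite-dimensional module \(E\) with multiplicity \(\dim E_0\), the dimension of its zero weight space \cite{Mu1}.
\item If all \(\mu_i\neq0\), then \(\Ann V(\mu)=U\ker\chi_\mu\) \cite{GL1}. Otherwise \(\Ann V(\mu)=U\ker\chi_\mu+Ut\) \cite{GL2}.
\end{enumerate}

Order \(\C\) lexicographically by real and imaginary part, and call \(\lambda\) \emph{dominant} if \(\lambda_1\geq\cdots\geq\lambda_n\geq0\). Every \(W\)-orbit contains exactly one dominant element. We fix a dominant \(\lambda\). It is lexicographically largest in its orbit, so no \(w\lambda-\lambda\) is a non-empty sum of positive roots. By (F2) and the usual argument \cite[\S2]{G}, \(V(\lambda)\) is projective in \(\mathcal O\), and \(L(\lambda)\) occurs in no other Verma module.

Let \(W_\lambda\) be the stabilizer of \(\lambda\). Let \(\Sigma\) be the set of roots \(\delta_i\pm\delta_j\) \((i<j)\) orthogonal to \(\lambda\), and let \(W_\lambda'\) be the group generated by their reflections. We call \(\mu\in\lambda+\Z^n\) \emph{minimal} if \((\mu,\alpha)\leq0\) for all \(\alpha\in\Sigma\). Each \(W'_\lambda\)-orbit in \(\lambda+\Z^n\) contains exactly one minimal element.

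If \(\lambda_n\neq0\), then \(W_\lambda=W'_\lambda\). If \(\lambda_n=0\), then \(W_\lambda=W'_\lambda\rtimes\langle s\rangle\), where \(s\) changes the sign of the last coordinate. In that case \(s\) permutes \(\Sigma\), hence also the minimal weights.

\subsection{Bimodules from Verma modules}

For \(U\)-modules \(N\) and \(N'\), let \(\cL(N,N')\in\HC\) be the \(\ad\g_0\)-finite part of \(\Hom_\C(N,N')\). Put \(\cL=\cL(V(\lambda),V(\lambda))\), and let \(\bar U\) be the image of \(U\) in this algebra. Let \(\mathcal H\) be the category of \((U,\cL)\)-bimodules on which \(\ad\g_0\) is locally finite. We consider the functor
\[
\Phi:\mathcal O\to\mathcal H,\qquad\Phi N=\cL(V(\lambda),N).
\]
Every \(M\in\mathcal H\) is a locally finite, hence semisimple, \(\g\)-module under the adjoint action \(\xi\cdot m=\xi m-\zeta(m)\xi\). For a finite-dimensional module \(E\) and any \(U\)-module \(N\), we let \(\xi\) act on \(E\otimes N\) as \(\xi\otimes1+\zeta\otimes\xi\).

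\begin{lemma}\label{le:BG}
The functor \(\Phi\) is exact. The bimodules \(S_\mu=\Phi L(\mu)\), for \(\mu\in\lambda+\Z^n\) minimal, form a complete irredundant list of the simple objects of \(\mathcal H\). The module \(E(\mu-\lambda)\) occurs exactly once in \(S_\mu\), and exactly once in \(\Phi N\) for any \(N\in\mathcal O\) with the character of \(V(\mu)\).
\end{lemma}

\begin{proof}
We follow \cite{BG}. For \(M\in\mathcal H\) and \(N\in\mathcal O\) we have
\[
\Hom_{\mathcal H}(E\otimes\cL,M)=\Hom_\g(E,M),\qquad\Hom_\g(E,\Phi N)=\Hom_U(E\otimes V(\lambda),N).
\]
So the \(E\otimes\cL=\Phi(E\otimes V(\lambda))\) are projective generators of \(\mathcal H\). The modules \(E\otimes V(\lambda)\) are projective, so \(\Phi\) is exact. Furthermore, \(\Phi\) is bijective on morphisms out of their direct summands.

The indecomposable summands are the projective covers \(P(\mu)\) of those \(L(\mu)\) with \(\Phi L(\mu)\neq0\). Their images \(\Phi P(\mu)\) generate \(\mathcal H\) and are finitely generated projectives with local endomorphism rings. They satisfy \(\dim\Hom(\Phi P(\mu),\Phi L(\mu'))=\delta_{\mu\mu'}\). It follows that the non-zero \(\Phi L(\mu)\) are their tops, and list the simple objects without repetition.

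It remains to decide when \(\Phi L(\mu)\neq0\). The function
\[
h_E(N)=\dim\Hom_\g(E,\Phi N)=[E^*\otimes N:L(\lambda)]
\]
is additive and depends only on the character of \(N\). The Verma flag of \(E^*\otimes V(\mu)\) gives
\begin{equation}\label{eq:hE}
h_E(V(\mu))=\dim E_{\mu-\lambda}.
\end{equation}
So we may assume that \(\mu\in\lambda+\Z^n\). If \(\mu\) is not minimal, pick \(\alpha\in\Sigma\) with \((\mu,\alpha)>0\). Then \(V(s_\alpha\mu)\subsetneq V(\mu)\) by (F3). Every \(h_E\) takes the same value on these two modules, because \(s_\alpha\) fixes \(\lambda\). Thus \(\Phi L(\mu)=0\).

Let \(\mu\) be minimal and \(E=E(\mu-\lambda)\), so that \(h_E(V(\mu))=1\). Consider a chain \(\nu\prec\cdots\prec\mu\). Each step replaces a weight \(\mu'\) by \(s_\alpha\mu'=\mu'-a\alpha\) with \(a>0\). This changes the squared length of \(\mu'-\lambda\) by \(2a(\lambda,\alpha)\), a real number, which is non-negative by dominance. At the step starting from \(\mu\) it is positive. For \(\alpha=\delta_i\pm\delta_j\) this holds by minimality, and for \(\alpha=\delta_i\) it holds because then \(\lambda_i\in\frac12+\Z\). By (F1), \(\nu-\lambda\) is not a weight of \(E\), so \(h_E(L(\nu))=0\). Now (F3) gives \(h_E(L(\mu))=1\).
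\end{proof}

Let \(\sigma\in\cL\) be the parity operator of \(V(\lambda)\), normalized to fix the highest weight vector. It commutes with \(\g_0\) and anticommutes with \(\g_1\). We will also use the Levi subalgebra \(\fl\) with roots \(\pm\delta_n,\pm2\delta_n\). It is the direct sum of \(\osp(1|2)\) and the central subalgebra \(\ker\delta_n\subset\mathfrak h\).

\begin{lemma}\label{le:L}
If \(\lambda_n\neq0\), then \(\cL=\bar U\). If \(\lambda_n=0\), then \(\cL=\bar U\oplus\bar U\sigma\).
\end{lemma}

\begin{proof}
Let \(U_\lambda=U/U\ker\chi_\lambda\). By (F4) and \eqref{eq:hE}, \(U_\lambda\) and \(\cL\) are isomorphic under the adjoint action. A simple \(\g_0\)-module occurs in only finitely many simple \(\g\)-modules, so their \(\g_0\)-multiplicities are finite. If \(\lambda_n\ne0\), then \(\bar U=U_\lambda\) by (F5), and the claim follows (see also \cite{G}).

Let \(\lambda_n=0\). Then \(\bar U=U_\lambda/U_\lambda t\), and \(t^2=0\) in \(U_\lambda\). So \(U_\lambda t\) is a quotient of \(\bar U\) as a \(\g_0\)-module. Hence each \(\g_0\)-multiplicity of \(\cL\) is at most twice that of \(\bar U\), and it suffices to prove that the ideal \(I=\bar U\cap\bar U\sigma\) of \(\bar U\) is zero.

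Choose a chain \(\lambda'\prec\cdots\prec\lambda\), possibly of length zero, that cannot be prolonged. By (F3), \(V(\lambda')\) is a simple submodule of \(V(\lambda)\). We have \(\lambda'_n\in\Z\), and \(\lambda'_i=0\) for some \(i\). In fact \(\lambda'_n=0\), since otherwise one of the numbers \((\lambda',\delta_i\pm\delta_n)\) would be a positive integer.

Let \(v\) be the highest weight vector of \(V(\lambda')\), let \(P=U(\fl)v\), and let \(\pi\) be the projection onto \(P\) along the remaining weight spaces. We have \(P=\C[y]v\) with \(y\in\g_{-\delta_n}\). Because \(\lambda'_n=0\), a suitably scaled \(x\in\g_{\delta_n}\) acts on \(P\) as \(d/dy\). Indeed, if \(xy^jv=a_jy^{j-1}v\), then \(a_0=0\) and \(a_j+a_{j+1}\) is proportional to \(j+\frac12\), so \(a_j\) is proportional to \(j\).

For \(a\in U\), the PBW theorem shows that \(\pi a|_P\) is the action of an element of \(U(\fl)\). It is thus a differential operator with polynomial coefficients, and for each \(m\) its matrix entry from \(y^jv\) to \(y^{j+m}v\) is a polynomial in \(j\). For elements of \(\bar U\sigma\), that entry is \((-1)^j\) times a polynomial. Hence \(\pi(IP)=0\). So the submodule \(IV(\lambda')=IP\) is proper, and therefore zero. By (F5), \(\bar U\) acts faithfully on \(V(\lambda')\), whence \(I=0\).
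\end{proof}

\subsection{The degenerate case}

Assume that \(\lambda_n=0\). By Lemma \ref{le:L}, \(\cL\) has an automorphism that fixes \(\bar U\) and sends \(\sigma\) to \(-\sigma\). Twisting the right action by it defines an autoequivalence \(\tau\) of \(\mathcal H\), which does not change the underlying \(U\)-bimodule.

\begin{lemma}\label{le:tau}
For minimal \(\mu\) we have \(\tau S_\mu\cong S_{s\mu}\).
\end{lemma}

\begin{proof}
First let \(n=1\). Then \(\lambda=0\), every \(\mu\in\Z\) is minimal, and \(V(\mu)\) is simple. The action of \(Z\) on the left shows that \(\tau S_\mu\) is \(S_\mu\) or \(S_{-\mu}\), which settles the case \(\mu=0\). For \(\mu\neq0\), the map \(m\mapsto t\,\zeta(m)\,\sigma\) is an endomorphism of \(S_\mu\) in \(\mathcal H\) whose square is \(\mu^2\). It is therefore a non-zero scalar. This scalar changes sign under \(\tau\), so \(\tau S_\mu\not\cong S_\mu\).

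For general \(n\), let \(\mathfrak p^\pm\) be the standard parabolic subalgebra with Levi factor \(\fl\) and its opposite. Let \(V_\fl(\mu)\) be the Verma module of \(\fl\) with the same highest weight as \(V(\mu)\). Then \(V(\lambda)=U\otimes_{U(\mathfrak p^+)}V_\fl(\lambda)\). Let \(V^\vee(\mu)\) be the sum of the weight spaces of the coinduced module \(\Hom_{U(\mathfrak p^-)}(U,V_\fl(\mu))\). It lies in \(\mathcal O\) and has the character of \(V(\mu)\). Put
\[
I(\mu)=\Phi V^\vee(\mu),\qquad I_\fl(\mu)=\cL(V_\fl(\lambda),V_\fl(\mu)),
\]
where the second space consists of the \(\ad\fl_0\)-finite maps.

A linear map \(f\) from \(V(\lambda)\) to the coinduced module is the same as a bilinear map
\[
\tilde f:U\times U\to\Hom_\C(V_\fl(\lambda),V_\fl(\mu)),\qquad\tilde f(a,b)(v)=f(b\otimes v)(a),
\]
that satisfies \(\tilde f(pa,bq)=p\tilde f(a,b)q\) for \(p\in U(\mathfrak p^-)\) and \(q\in U(\mathfrak p^+)\). If \(f\) is \(\ad\g_0\)-finite, then its image lies in \(V^\vee(\mu)\). In that case every \(afb\) is \(\ad\g_0\)-finite too, so \(\tilde f(a,b)=\widetilde{afb}(1,1)\) lies in \(I_\fl(\mu)\). Consequently \(I(\mu)\) is the \(\ad\g_0\)-finite part of the \(U\)-bimodule of all such bilinear maps with values in \(I_\fl(\mu)\). This description is functorial in the \(U(\fl)\)-bimodule \(I_\fl(\mu)\). For \(b\) of parity \(|b|\) we also have
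\[
\widetilde{f\sigma}(a,b)=(-1)^{|b|}\tilde f(a,b)\,\sigma.
\]

The centre of \(\fl\) acts by the same scalars on \(I_\fl(\mu)\) and on \(I_\fl(s\mu)\). So the case \(n=1\) provides an isomorphism of \(U(\fl)\)-bimodules \(I_\fl(\mu)\to I_\fl(s\mu)\) that anticommutes with right multiplication by \(\sigma\). By the above, it induces an isomorphism \(\tau I(\mu)\cong I(s\mu)\).

Finally, \(E(\mu-\lambda)=E(s\mu-\lambda)\). By Lemma \ref{le:BG}, the unique composition factor containing this module is \(S_\mu\) in \(I(\mu)\), and \(S_{s\mu}\) in \(I(s\mu)\). The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:C}]
Let \(M\in\HC\) be simple. It has at most countable dimension, so its endomorphisms are scalars. Hence \(Z\) acts on the right through \(\chi_\lambda\) for a unique dominant \(\lambda\). If \(\lambda_n=0\), then \(Mt\) is a sub-bimodule and \(Mt^2=0\), so \(Mt=0\). By (F5), \(M\) is in all cases a \((U,\bar U)\)-bimodule. On the other side, the \(W\)-orbits in \(\Omega\) with first component in \(W\lambda\) correspond to the \(W_\lambda\)-orbits in \(\lambda+\Z^n\). We may therefore treat each dominant \(\lambda\) separately.

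If \(\lambda_n\neq0\), then \(\cL=\bar U\) and \(W_\lambda=W'_\lambda\). By Lemma \ref{le:BG}, each orbit contributes exactly one simple bimodule, namely \(S_\mu\) for its minimal element \(\mu\).

If \(\lambda_n=0\), then \(U\otimes\cL^{op}\) is a skew group algebra of \(\Z/2\Z\) over \(U\otimes\bar U^{op}\). Induction and restriction preserve local finiteness under \(\ad\g_0\), so Clifford theory in index two applies. A simple object \(S\) of \(\mathcal H\) restricts to a simple \(U\)-bimodule if \(\tau S\not\cong S\), and to a sum of two non-isomorphic simple \(U\)-bimodules if \(\tau S\cong S\). Every simple \((U,\bar U)\)-bimodule in \(\HC\) arises from exactly one \(\tau\)-orbit.

By Lemmas \ref{le:BG} and \ref{le:tau}, the \(\tau\)-orbits correspond to the sets \(\{\mu,s\mu\}\) of minimal weights, that is, to the \(W_\lambda\)-orbits in \(\lambda+\Z^n\). Two bimodules arise exactly when \(\mu_n=0\). For \(i<n\) with \(\lambda_i=0\), minimality gives \(\mu_i\leq-|\mu_n|\). So \(\mu_n=0\) if and only if \(\lambda_i=\mu_i=0\) for some \(i\).

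In both cases, the fibre over the orbit of \((\lambda,\mu)\), with \(\lambda\) dominant and \(\mu\) minimal, consists of the simple summands of the \(U\)-bimodule \(\cL(V(\lambda),L(\mu))\).
\end{proof}

\subsection{An example}

Let \(n=1\). For \(a\in\Z_{\geq0}\), let \(E_a=L(a+\frac12)\) be the simple module of dimension \(2a+1\). Table \ref{tab} lists all simple partial \(H_1\)-comodules. By Proposition \ref{pr:subcentral}, those in the second row with \(a>0\) do not come from subcentral idempotents.

\begin{table}[ht]
\begin{tabular}{llc}
Parameter & Partial comodule & Dimension\\ \hline
global, \(a\geq0\) & \(E_a\), with \(u\) acting as \(\zeta\) or \(-\zeta\) & \(2a+1\)\\
\((a+\frac12,b+\frac12)\), \(a,b\in\Z_{\geq0}\) & \(\Hom_\C(E_a,E_b)\) & \((2a+1)(2b+1)\)\\
\((0,0)\) & \(\mathbb A_1\) and \(\mathbb A_1\sigma\) & \(\infty\)\\
any other \((\lambda,\mu)\in\Omega\), \(\lambda\geq0\) & \(\cL(V(\lambda),L(\mu))\) & \(\infty\)
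\end{tabular}
\medskip
\caption{The simple partial comodules of \(H_1\). In the last row, \((0,\mu)\) and \((0,-\mu)\) are identified.}\label{tab}
\end{table}

\begin{thebibliography}{99}

\bibitem{ABCQV} M.~M.~S. Alves, E. Batista, F. Castro, G. Quadros, J. Vercruysse, \emph{Partial corepresentations of Hopf algebras}, J. Algebra 577 (2021).

\bibitem{ABV1} M.~M.~S. Alves, E. Batista, J. Vercruysse, \emph{Partial representations of Hopf algebras}, J. Algebra 426 (2015).

\bibitem{ABV2} M.~M.~S. Alves, E. Batista, J. Vercruysse, \emph{Dilations of partial representations of Hopf algebras}, J. Lond. Math. Soc. (2) 100 (2019).

\bibitem{AEG} N. Andruskiewitsch, P. Etingof, S. Gelaki, \emph{Triangular Hopf algebras with the Chevalley property}, Michigan Math. J. 49 (2001).

\bibitem{BHSV} E. Batista, W. Hautekiet, P. Saracco, J. Vercruysse, \emph{Towards a classification of simple partial comodules of Hopf algebras}, arXiv:2310.12728.

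\bibitem{BHV} E. Batista, W. Hautekiet, J. Vercruysse, \emph{A comonadicity theorem for partial comodules}, arXiv:2205.08596.

\bibitem{BG} J. Bernstein, S. Gelfand, \emph{Tensor products of finite and infinite dimensional representations of semisimple Lie algebras}, Compositio Math. 41 (1980).

\bibitem{CC} C.-W. Chen, K. Coulembier, \emph{The primitive spectrum and category \(\mathcal O\) for the periplectic Lie superalgebra}, arXiv:1805.08885.

\bibitem{DH} D.~\v{Z}. Djokovi\'c, G. Hochschild, \emph{Semisimplicity of 2-graded Lie algebras II}, Illinois J. Math. 20 (1976).

\bibitem{DEP} M. Dokuchaev, R. Exel, P. Piccione, \emph{Partial representations and partial group algebras}, J. Algebra 226 (2000).

\bibitem{DZ} M. Dokuchaev, N. Zhukavets, \emph{On finite degree partial representations of groups}, J. Algebra 274 (2004).

\bibitem{FHN} T.~L. Ferrazza, W. Hautekiet, A. Alves Neto, \emph{Partial representations of connected and smash product Hopf algebras}, arXiv:2404.17303.

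\bibitem{G} M. Gorelik, \emph{Annihilation theorem and separation theorem for basic classical Lie superalgebras}, J. Amer. Math. Soc. 15 (2002).

\bibitem{GL1} M. Gorelik, E. Lanzmann, \emph{The annihilation theorem for the completely reducible Lie superalgebras}, Invent. Math. 137 (1999).

\bibitem{GL2} M. Gorelik, E. Lanzmann, \emph{The minimal primitive spectrum of the enveloping algebra of the Lie superalgebra \(\osp(1,2l)\)}, Adv. Math. 154 (2000).

\bibitem{Mas} A. Masuoka, \emph{Harish-Chandra pairs for algebraic affine supergroup schemes}, Transform. Groups 17 (2012).

\bibitem{MM} V. Mazorchuk, V. Miemietz, \emph{Serre functors for Lie algebras and superalgebras}, Ann. Inst. Fourier 62 (2012).

\bibitem{Mu1} I.~M. Musson, \emph{On the center of the enveloping algebra of a classical simple Lie superalgebra}, J. Algebra 193 (1997).

\bibitem{Mu2} I.~M. Musson, \emph{The enveloping algebra of the Lie superalgebra \(osp(1,2r)\)}, Represent. Theory 1 (1997).

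\bibitem{Mu3} I.~M. Musson, \emph{Lie superalgebras and enveloping algebras}, Grad. Stud. Math. 131, Amer. Math. Soc., 2012.

\end{thebibliography}

\end{document}
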